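\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sp}{\mathcal{S}^{d-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}

\begin{document}

\title{\bf A sharp quantitative Cram\'er--Wold theorem\\ for arbitrary sets of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
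\maketitle

\begin{abstract}
We determine how accurately a probability law on the unit ball of $\R^d$ can be recovered from its one-dimensional projections along an arbitrary set $A$ of directions. If the projections are known up to $\eps$ in the Wasserstein distance and $\eps$ is below a fixed power of the largest angular gap of $A$, then the worst error has order $1/m$. Here $m$ is the least degree of a homogeneous polynomial whose maximum on $A$ is at most $\eps$ times its maximum on the sphere. The constants depend only on $d$. We deduce that logarithmic stability holds if and only if the complex cone over the closure of $A$ is not pluripolar, and we find the exact rates for thin sets and for small gaps. We also treat the statistical problem in which each observation is one projection in a random direction. For every design distribution, its Christoffel functions determine the minimax Wasserstein risk up to the square root of a logarithm, and up to constants for severely ill-posed designs. In regression with random coefficients, this gives the rate $(\log n)^{-3/2}$ for a Gaussian regressor and the rate $\log\log n/\log n$ for a Poisson regressor.
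\end{abstract}

\section{Introduction}\label{sec:intro}

By the theorem of Cram\'er and Wold \cite{CW}, a probability law on $\R^d$, $d\ge2$, is determined by its one-dimensional projections. In practice only some of the projections are available. This happens in tomography with missing angles, in tests based on a few projections, see \cite{CCF}, and in regression with random coefficients, where the regressors dictate the directions, see \cite{BH}. For compactly supported laws it is known which sets of directions suffice. A subset $A$ of the unit sphere $\Sp$ determines all such laws if and only if no nonzero homogeneous polynomial vanishes on $A$. We refer to \cite{Ren,Gil} for early results and to \cite{BMR,CFR} for the general theory.

This criterion does not say how errors in the projections propagate. To make the question precise, let $B_r$ be the closed ball of radius $r$ about the origin, let $\cP$ be the set of probability laws on $B_1$, and let $W$ be the Wasserstein distance of order one. We write $\pi_u\mu$ for the image of a measure $\mu$ under $x\mapsto u^\top x$. For a nonempty set $A\subset\Sp$ put
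\begin{equation}\label{eq:omega}
\Delta_A(\mu,\nu)=\sup_{u\in A}W(\pi_u\mu,\pi_u\nu),\qquad
\omega_A(\eps)=\sup\{W(\mu,\nu):\mu,\nu\in\cP,\ \Delta_A(\mu,\nu)\le\eps\}.
\end{equation}
The problem is to find the order of $\omega_A(\eps)$ for a general set $A$.

Answers are known for particular sets. For the whole sphere, Bobkov and G\"otze \cite{BG} proved $\omega_{\Sp}(\eps)\le C\eps^{2/(d+2)}$, and Niles-Weed and Shkrob \cite{NS} showed that the exponent is optimal. The information carried by finitely many exact projections was studied in other metrics in \cite{Log,KK}. The work closest to ours is that of Cholaquidis \cite{Cho}. He proved that $\omega_A(\eps)$ has order $1/\log(1/\eps)$ if $A$ misses a pair of opposite caps and satisfies a Remez inequality with exponential growth in the degree. As he points out, his argument gives no upper rate for determining sets without such an inequality, and his two bounds do not match when the missing caps become small.

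The statistical version of the problem has likewise been studied under special assumptions on the random directions. Densities are estimated in \cite{HKM} for designs bounded away from zero, in \cite{HM} for regressors with polynomial tails, and in \cite{GG} for regressors with limited variation. In the Wasserstein distance, \cite{Cho} obtains the minimax rate $1/\log n$ for designs with a gap that satisfy a lower mass condition.

We solve the problem with no assumption on $A$. Let $\cH_m$ be the space of real homogeneous polynomials of degree $m$ on $\R^d$, and let $\|p\|_A=\sup_{u\in A}|p(u)|$. With the conventions $1/0=\infty$, $1/\infty=0$ and $\min\emptyset=\infty$, define
\begin{equation}\label{eq:mA}
\Lambda_m(A)=\sup_{p\in\cH_m\setminus\{0\}}\frac{\|p\|_{\Sp}}{\|p\|_A},\qquad
m_A(\eps)=\min\{m\in\N:\Lambda_m(A)\ge1/\eps\},\quad 0\le\eps\le1.
\end{equation}
These numbers enter because the moments $u\mapsto\int(u^\top x)^m\dd\mu(x)$ of the projections belong to $\cH_m$. Thus $\Lambda_m(A)$ compares the maximal difference of projected moments over all directions with the one observed on $A$. Our main result is that $\omega_A(\eps)$ has order $1/m_A(\eps)$, apart from a power of $\eps$ that is present even for the whole sphere.

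This contains the known cases. First, $m_A(0)=\infty$ is the algebraic criterion stated above. Second, if $A$ is the whole sphere, then $m_A(\eps)=\infty$ for $\eps<1$, and only the power of $\eps$ remains. Third, if $\Lambda_m(A)$ grows exponentially, then $m_A(\eps)$ has order $\log(1/\eps)$, which is the rate of \cite{Cho}.

Our upper bound follows the Fourier argument of \cite{BG,Cho}. The change is that we extrapolate a whole Taylor polynomial from $A$ to the sphere, and not its terms one at a time. The lower bound starts from the classical observation, see \cite{BMR,CFR,Cho}, that the projections of $p(\partial)\psi$ vanish in the directions where $p$ vanishes. We choose $\psi$ so that the projection along $u$ equals $p(u)h$ for a single high-pass filter $h$. This turns any polynomial of degree $m$ that is small on $A$ into two laws at a distance of order $1/m$. The same construction, driven by white noise, gives the statistical lower bound.

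The remaining sections proceed as follows. Section \ref{sec:modulus} states the bounds for $\omega_A$, and Section \ref{sec:log} characterizes logarithmic stability. Section \ref{sec:minimax} gives the minimax risk for an arbitrary design, and Section \ref{sec:regression} applies it to regression with random coefficients. Open points are listed in Section \ref{sec:conclusion}. Facts on polynomials, technical lemmas and the proofs of the main results are collected in Appendices \ref{app:A}, \ref{app:B} and \ref{app:C}.

\section{Modulus of continuity}\label{sec:modulus}

Throughout, $c$ and $C$ denote positive constants that may change from line to line. Unless we say otherwise, they depend only on $d$. We write $a\asymp b$ if $cb\le a\le Cb$.

\begin{theorem}\label{thm:main}
For every nonempty set $A\subset\Sp$, every $\eps\in[0,1]$ and every integer $k\ge2$, we have
\begin{equation*}
\frac{c}{m_A(\eps)}\le\omega_A(\eps)\le C\left(\frac{k}{m_A(\eps)}+\eps^{\frac{2}{d+2}\left(1-\frac1k\right)}\right).
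\end{equation*}
\end{theorem}

\begin{remark}\label{rem:holder}
For $0<\eps<1$, the choice $k=1+\lceil\log(1/\eps)\rceil$ gives
\begin{equation*}
\omega_A(\eps)\le C\left(\frac{\log(e/\eps)}{m_A(\eps)}+\eps^{2/(d+2)}\right).
\end{equation*}
For $A=\Sp$ this is the bound of \cite{BG}. Since $\omega_A\ge\omega_{\Sp}$, the exponent $2/(d+2)$ cannot be increased, see \cite{NS}.
\end{remark}

The power of $\eps$ is negligible as soon as $\eps$ is small compared with the angular gap
\begin{equation*}
\gamma(A)=\max_{v\in\Sp}\inf_{u\in A}\arccos|u^\top v|.
\end{equation*}

\begin{corollary}\label{cor:exact}
If $0\le\eps\le\min\{1,\gamma(A)^{d+2}\}$, then $\omega_A(\eps)\asymp1/m_A(\eps)$.
\end{corollary}

If $\gamma(A)=0$, then $\omega_A=\omega_{\Sp}$ by continuity and symmetry. Hence Corollary \ref{cor:exact} gives the order of $\omega_A(\eps)$ as $\eps\to0$ for every set that is not equivalent to the whole sphere.

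\begin{example}\label{ex:finite}
The number $m_A(0)$ is the least degree of a nonzero homogeneous polynomial that vanishes on $A$. So the largest distance between two laws with identical projections along $A$ has the order of the reciprocal of this degree. Suppose that $A$ consists of $N$ directions. Then $m_A(0)$ is at most the least $m$ with $\dim\cH_m=\binom{m+d-1}{d-1}>N$, and equality holds for generic directions. Thus $\omega_A(0)\ge cN^{-1/(d-1)}$, and generic directions attain this order. The same exponent is familiar from approximation by ridge functions, see \cite{Mai}.
\end{example}

\begin{example}\label{ex:gap}
Let $A$ be the complement of two opposite open caps of angular radius $\gamma\le\pi/8$. On a great circle, each $p\in\cH_m$ is a trigonometric polynomial of degree at most $m$, and the caps remove length at most $4\gamma$. Lemma \ref{lem:cheb} and Theorem \ref{thm:remez} therefore give $e^{\gamma m}/2\le\Lambda_m(A)\le e^{C\gamma m}$. It follows that
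\begin{equation*}
\omega_A(\eps)\asymp\frac{\gamma}{\log(1/\eps)},\qquad 0<\eps\le\gamma^{d+2}.
\end{equation*}
The lower bound is due to \cite{Cho}. The upper bound given there lacks the factor $\gamma$.
\end{example}

\section{Logarithmic stability}\label{sec:log}

Put $\Lambda(A)=\sup_{m\in\N}\Lambda_m(A)^{1/m}\in[1,\infty]$. The standing assumption of \cite{Cho} is $\Lambda(A)<\infty$. The next theorem shows that it is also necessary for a logarithmic bound, and it identifies the dependence of the bound on $A$. We use the compact set
\begin{equation*}
E_A=\{\zeta u:\zeta\in\C,\ |\zeta|\le1,\ u\in\overline A\}\subset\C^d.
\end{equation*}
Recall that a set is pluripolar if it lies in $\{f=-\infty\}$ for a plurisubharmonic function $f\not\equiv-\infty$.

\begin{theorem}\label{thm:log}
Let $A\subset\Sp$ be nonempty.
\begin{enumerate}[label=\roman*)]
\item We have
\begin{equation*}
c\log\Lambda(A)\le\liminf_{\eps\to0^+}\omega_A(\eps)\log\frac1\eps\le\limsup_{\eps\to0^+}\omega_A(\eps)\log\frac1\eps\le C\log\Lambda(A).
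\end{equation*}
\item The bound $\omega_A(\eps)=O(1/\log(1/\eps))$ holds as $\eps\to0^+$ if and only if $E_A$ is not pluripolar. For $d=2$ this means that $\overline A$ has positive logarithmic capacity.
\end{enumerate}
\end{theorem}

Corollary \ref{cor:exact} also gives the rate when $E_A$ is pluripolar. In the plane we identify a direction $u=(\sin\theta,\cos\theta)^\top$ with its angle $\theta$.

\begin{example}\label{ex:thin}
Let $d=2$ and $A=\{\theta_0,\theta_1,\ldots\}$. Both sets below determine every law in $\cP$ and have capacity zero. The statements hold for large $m$ and small $\eps$.
\begin{itemize}
\item Case $\theta_j=\operatorname{arccot}j$: We have $\theta_j\le1/j$ for $j\ge1$, and $\sin(\theta_i-\theta_j)\ge1/(1+m^2)$ for $i<j\le m$. Lemma \ref{lem:sequence} yields $\log\Lambda_m(A)\asymp m\log m$, so that
\begin{equation*}
\omega_A(\eps)\asymp\frac{\log\log(1/\eps)}{\log(1/\eps)}.
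\end{equation*}
\item Case $\theta_j=2^{-j}$: We have $\sin(\theta_i-\theta_j)\ge2^{-m-1}$ for $i<j\le m$. Lemma \ref{lem:sequence} yields $\log\Lambda_m(A)\asymp m^2$, so that $\omega_A(\eps)\asymp(\log(1/\eps))^{-1/2}$.
\end{itemize}
\end{example}

\section{Minimax rates}\label{sec:minimax}

Let $\rho$ be a known probability law on $\Sp$, called the design. Let $U_1,\ldots,U_n\sim\rho$ and $X_1,\ldots,X_n\sim\mu\in\cP$ be independent. We observe the pairs $(U_i,Y_i)$, where $Y_i=U_i^\top X_i$, and we study
\begin{equation*}
R_n(\rho)=\inf_{\mu_n^*}\sup_{\mu\in\cP}\E\,W(\mu_n^*,\mu).
\end{equation*}
The infimum is taken over all estimators with values in $\cP$.

Write $\sigma$ for the uniform probability law on $\Sp$. The role of $\Lambda_m(A)$ is now played by the mean of the reciprocal Christoffel function of $\rho$,
\begin{equation}\label{eq:tau}
\tau_m=\int_{\Sp}\sup_{p\in\cH_m\setminus\{0\}}\frac{p(v)^2}{\int p^2\dd\rho}\dd\sigma(v).
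\end{equation}
We put $\tau_m=\infty$ if a nonzero $p\in\cH_m$ vanishes $\rho$-almost everywhere. Otherwise $\cH_m$ has a basis $p_1,\ldots,p_D$ that is orthonormal in $L^2(\rho)$. With the reproducing kernel $K_m(u,v)=\sum_jp_j(u)p_j(v)$, the supremum in \eqref{eq:tau} equals $K_m(v,v)$, and $\tau_m=\sum_j\int p_j^2\dd\sigma$. For real $n\ge1$ define
\begin{equation*}
M_\rho(n)=\min\{m\in\N:m^d\tau_m\ge n\}.
\end{equation*}

\begin{theorem}\label{thm:minimax}
Let $\rho$ be any design, $n\in\N$ and $M=M_\rho(n)$.
\begin{enumerate}[label=\roman*)]
\item We have
\begin{equation*}
\frac{c}{M\sqrt{\log(1+M)}}\le R_n(\rho)\le\frac{C\sqrt{\log(1+M)}}{M}.
\end{equation*}
For $d\ge3$ the upper bound holds without the logarithm.
\item We have
\begin{equation*}
\frac{c}{M_\rho(n^{2d+3})}\le R_n(\rho)\le\frac{C}{M_\rho(\sqrt n)}.
\end{equation*}
\end{enumerate}
\end{theorem}

Part i) gives the exponent of every polynomial rate. For instance, the uniform design has $\tau_m=\dim\cH_m$, so its rate is $n^{-1/(2d-1)}$ up to logarithms. Part ii) gives the exact order for severely ill-posed designs.

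\begin{corollary}\label{cor:minimax}
\begin{enumerate}[label=\roman*)]
\item If $M_\rho(n^2)\le\kappa M_\rho(n)$ for all $n\ge1$, then $R_n(\rho)\asymp1/M_\rho(n)$, with constants that depend on $d$ and $\kappa$.
\item We have $R_n(\rho)\to0$ if and only if all $\tau_m$ are finite. We have $R_n(\rho)=O(1/\log n)$ if and only if $\log\tau_m=O(m)$. We have $R_n(\rho)=O(n^{-a})$ for some $a>0$ if and only if $\log\tau_m=O(\log m)$.
\end{enumerate}
\end{corollary}

\section{Regression with random coefficients}\label{sec:regression}

Suppose that we observe independent copies of $(Z,a+bZ)$, where the pair $(a,b)$ has an unknown law $\mu$ on the unit disc and is independent of the real regressor $Z$. Division by $\sqrt{1+Z^2}$ turns this into the model of Section \ref{sec:minimax} with $d=2$. The direction has the angle $\theta=\operatorname{arccot}Z\in(0,\pi)$. If $Z$ has a density $f_Z$, then $\theta$ has the density $f_Z(\cot\theta)/\sin^2\theta$. In this section constants may depend on the law of $Z$, and $m$ and $n$ are large.

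\begin{example}[Polynomial tails]
Let $f_Z(z)\asymp(1+|z|)^{-2-\beta}$ with $\beta\ge0$. The density of $\theta$ is comparable to $\sin^\beta\theta$, which is a doubling weight. For even $m$, the space $\cH_m$ consists of the trigonometric polynomials of degree at most $m/2$ in $2\theta$. By Theorem \ref{thm:doubling}, the supremum in \eqref{eq:tau} is then comparable to $m(\sin\theta+1/m)^{-\beta}$. Hence $\tau_m\asymp m^{\max\{1,\beta\}}$, with an additional factor $\log m$ if $\beta=1$. Odd $m$ are covered by Lemma \ref{lem:mono}. Up to logarithmic factors, $R_n(\rho)$ therefore equals $n^{-1/\max\{3,\beta+2\}}$.
\end{example}

\begin{example}[Gaussian and other light tails]
Let $\beta>0$ and $ce^{-C|z|^\beta}\le f_Z(z)\le Ce^{-c|z|^\beta}$. We claim that $\log\tau_m\asymp m^{\beta/(\beta+1)}$. Put $\gamma=m^{-1/(\beta+1)}$, so that $\gamma m=\gamma^{-\beta}=m^{\beta/(\beta+1)}$.

The polynomial $p$ from Lemma \ref{lem:cheb} with $v=(0,1)^\top$ satisfies $|p|\le1$ on $[\gamma,\pi-\gamma]$ and $\|p\|_{\mathcal S^1}\ge e^{\gamma m}/2$. The remaining angles have probability at most $C\exp(-c\gamma^{-\beta})$. Thus
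\begin{equation*}
\int p^2\dd\rho\le C\exp(-c\gamma m)\|p\|_{\mathcal S^1}^2,
\end{equation*}
and Lemma \ref{lem:mono} iii) gives the lower bound for $\tau_m$.

Conversely, let $p\in\cH_m$ with $\int p^2\dd\rho=1$. On $[\gamma,\pi-\gamma]$ the density of $\theta$ is at least $\exp(-C\gamma^{-\beta})$. By Markov's inequality, $p^2\le\gamma^{-1}\exp(C\gamma^{-\beta})$ on the whole circle, except on a set of length at most $6\gamma$. Theorem \ref{thm:remez} gives $\|p\|^2_{\mathcal S^1}\le\exp(C\gamma m)$, which proves the claim. Corollary \ref{cor:minimax} now yields
\begin{equation*}
R_n(\rho)\asymp(\log n)^{-1-1/\beta}.
\end{equation*}
In particular, a Gaussian regressor leads to the rate $(\log n)^{-3/2}$.
\end{example}

\begin{example}[Count data]
Let $Z$ have a Poisson or a geometric distribution on $\N_0$. Then $\rho$ is carried by the first set $A$ of Example \ref{ex:thin}, and Lemma \ref{lem:mono} iii) gives $\tau_m\ge\Lambda_m(A)^2/(m+1)$. Each of the angles $\theta_0,\ldots,\theta_m$ has mass at least $\exp(-Cm\log m)$, so \eqref{eq:lagrange} gives $\tau_m\le\exp(Cm\log m)$. Hence $\log\tau_m\asymp m\log m$, and
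\begin{equation*}
R_n(\rho)\asymp\frac{\log\log n}{\log n}.
\end{equation*}
\end{example}

\section{Conclusion and outlook}\label{sec:conclusion}

We have shown that the stability of the Cram\'er--Wold theorem along any set of directions is governed by one sequence of polynomial extrapolation constants. This gives the order of the modulus of continuity for small errors, a necessary and sufficient condition for logarithmic stability, and minimax rates for arbitrary designs.

Three points remain open. For $\eps>\gamma(A)^{d+2}$, the bounds of Theorem \ref{thm:main} need not match, and we do not know the exact order in this range for a general set $A$. In Theorem \ref{thm:minimax} i), the logarithm in the lower bound comes from the supremum of a Gaussian field, and we do not know whether it can be removed for every design. Finally, our estimator uses the design $\rho$, whereas the estimator in \cite{Cho} does not. It is natural to ask whether $1/M_\rho(n)$ can be attained in general when $\rho$ is unknown.

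\appendix

\section{Some facts on homogeneous polynomials}\label{app:A}

We use repeatedly that a polynomial whose terms have degrees $m,m-2,m-4,\ldots$ agrees on $\Sp$ with an element of $\cH_m$. To see this, multiply the lower terms by powers of $u^\top u$. Since $\cH_m$ has finite dimension, the supremum defining $\Lambda_m(A)$ is attained. In particular, $\Lambda_m(A)=\infty$ if and only if a nonzero $p\in\cH_m$ vanishes on $A$.

\begin{lemma}\label{lem:mono}
Let $m\in\N_0$ and $k\in\N$.
\begin{enumerate}[label=\roman*)]
\item We have $\Lambda_m(A)\le\Lambda_{m+1}(A)$ and $\Lambda_m(A)^k\le\Lambda_{km}(A)$.
\item We have $1\le\tau_m\le\tau_{m+1}$. If $\tau_{m+1}<\infty$, then $K_m(v,v)\le K_{m+1}(v,v)$ for all $v\in\Sp$.
\item For every nonzero $p\in\cH_m$ we have $\tau_m\ge\|p\|_{\Sp}^2/(\dim\cH_m\int p^2\dd\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in\cH_m$ and $v\in\Sp$, the polynomial $u\mapsto(v^\top u)p(u)$ lies in $\cH_{m+1}$. It agrees with $p$ at $v$, and its modulus is at most $|p|$ on $\Sp$. This gives all monotonicity statements, and $\tau_0=1$. The second inequality in i) follows by taking $k$th powers. For iii), note that $\tau_m\ge\int p^2\dd\sigma/\int p^2\dd\rho$. The reproducing kernel of $\cH_m$ in $L^2(\sigma)$ is constant on the diagonal by rotation invariance, and its value there is $\dim\cH_m$. Hence $\|p\|_{\Sp}^2\le\dim\cH_m\int p^2\dd\sigma$.
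\end{proof}

\begin{lemma}\label{lem:cheb}
Let $v\in\Sp$ and $0<\gamma<\pi/2$. There is $p\in\cH_m$ such that $p(v)\ge e^{\gamma m}/2$ and $|p(u)|\le1$ for all $u\in\Sp$ with $|u^\top v|\le\cos\gamma$. Consequently, $\Lambda_m(A)\ge e^{\gamma(A)m}/2$ for every $A$.
\end{lemma}

\begin{proof}
Take $p(u)=T_m(u^\top v/\cos\gamma)$, where $T_m$ is the Chebyshev polynomial. Since $1/\cos\gamma\ge\cosh\gamma$, we have $p(v)\ge\cosh(m\gamma)$. The cases $\gamma(A)=0$ and $\gamma(A)=\pi/2$ of the last claim are immediate.
\end{proof}

\begin{lemma}\label{lem:sequence}
Let $d=2$ and $A=\{\theta_0,\theta_1,\ldots\}$ with $\pi/2\ge\theta_0>\theta_1>\cdots>0$. Put $\delta_m=\min_{i<j\le m}\sin(\theta_i-\theta_j)$ for $m\in\N$. Then
\begin{equation}\label{eq:lagrange}
\|p\|_{\mathcal S^1}\le(m+1)\delta_m^{-m}\max_{i\le m}|p(\theta_i)|,\qquad p\in\cH_m,
\end{equation}
and $2^{-m}\prod_{j<m}\theta_j^{-1}\le\Lambda_m(A)\le(m+1)\delta_m^{-m}$.
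\end{lemma}

\begin{proof}
Inequality \eqref{eq:lagrange} and the upper bound follow from the interpolation formula
\begin{equation*}
p(\theta)=\sum_{i=0}^mp(\theta_i)\prod_{j\le m,\,j\ne i}\frac{\sin(\theta-\theta_j)}{\sin(\theta_i-\theta_j)}.
\end{equation*}
For the lower bound take $p(\theta)=\prod_{j<m}\sin(\theta-\theta_j)$. It satisfies $\|p\|_A\le\prod_{j<m}\theta_j$, and it has a Fourier coefficient of modulus $2^{-m}$.
\end{proof}

We quote three known results. The first is the trigonometric Remez inequality.

\begin{theorem}[\cite{BE}, Section 5.1]\label{thm:remez}
There is an absolute constant $C$ with the following property. If a trigonometric polynomial $p$ of degree at most $m$ satisfies $|p|\le1$ on $[0,2\pi)$ outside a set of measure at most $s\le\pi/2$, then $|p|\le e^{Cms}$ everywhere.
\end{theorem}

\begin{theorem}[\cite{Sic}, see also \cite{Kli}, Chapter 5]\label{thm:siciak}
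Let $E\subset\C^d$ be compact and invariant under multiplication by complex numbers of modulus at most one. Then $E$ is not pluripolar if and only if there is $L<\infty$ such that $\sup_{\|z\|\le1}|q(z)|\le L^m\sup_E|q|$ for all complex homogeneous polynomials $q$ of every degree $m$.
\end{theorem}

\begin{theorem}[\cite{MT}]\label{thm:doubling}
Let $w$ be a doubling weight on the circle. The minimum of $\int p^2w$ over trigonometric polynomials $p$ of degree at most $m\ge1$ with $p(\theta)=1$ is comparable to $\int_{\theta-1/m}^{\theta+1/m}w$. The constants depend only on the doubling constant of $w$.
\end{theorem}

\section{Technical lemmas and proofs}\label{app:B}

We identify a density with its measure and write $\widehat\eta(\xi)=\int e^{i\xi^\top x}\dd\eta(x)$. Thus $\pi_u\eta$ has the Fourier transform $r\mapsto\widehat\eta(ru)$. For a compactly supported signed measure $\eta$ of total mass zero, let $\|\eta\|_W$ be the supremum of $\int f\dd\eta$ over all $1$-Lipschitz functions $f$. Then $W(\mu,\nu)=\|\mu-\nu\|_W$. The norms $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ refer to Lebesgue measure. For $T\ge1$ put
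\begin{equation*}
|\Phi|_T=\left(\int_{B_T}\frac{|\Phi(\xi)|^2}{\|\xi\|^2}\dd\xi\right)^{1/2}.
\end{equation*}
The first lemma is Lemma 3.4 of \cite{Cho}. We recall its proof.

\begin{lemma}\label{lem:smooth}
For $\mu,\nu\in\cP$ and $T\ge1$ we have $W(\mu,\nu)\le C/T+C|\widehat\mu-\widehat\nu|_T$.
\end{lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz with $f(0)=0$. Multiplication by a fixed cutoff gives a function $f_1$ that equals $f$ on $B_1$, vanishes outside $B_2$ and is $C$-Lipschitz. Fix a Schwartz probability density $w$ with $\widehat w$ supported in $B_1$, and let $f_2$ be the convolution of $f_1$ with $T^dw(T\,\cdot)$. Then $\|f_1-f_2\|_\infty\le C/T$. Moreover, $\widehat{f_2}$ is supported in $B_T$ and $|\widehat{f_2}|\le|\widehat{f_1}|$. Parseval's formula and the Cauchy--Schwarz inequality give $|\int f_2\dd(\mu-\nu)|\le C\|\nabla f_1\|_2|\widehat\mu-\widehat\nu|_T$.
\end{proof}

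\begin{lemma}\label{lem:taylor}
Let $m\ge8$ and $0\le r\le m/e^2$. Put $Q_r(s)=\sum_{l=1}^m(irs)^l/l!$. For $j=0,1$, let $Q_{r,j}$ be the sum of the terms with $l\equiv m-j\pmod2$. Then for $|s|\le1$
\begin{equation*}
|e^{irs}-1-Q_r(s)|\le re^{-m},\qquad|Q_{r,j}'(s)|\le2r,\qquad|Q_{r,j}(s)|\le3\min\{r,1\}.
\end{equation*}
For each finite signed measure $\eta$ on $B_1$, the function $u\mapsto\int Q_{r,j}(u^\top x)\dd\eta(x)$ agrees on $\Sp$ with an element of $\cH_{m-j}$ or of $i\cH_{m-j}$.
\end{lemma}

\begin{proof}
We have $r^m/m!\le(er/m)^m\le e^{-m}$. Taylor's formula gives the first inequality, and also $|Q_r'(s)-ire^{irs}|\le re^{-m}$. Hence $|Q_r'|\le2r$ and $|Q_r|\le\min\{r,2\}+re^{-m}\le3\min\{r,1\}$ on $[-1,1]$. One of $Q_{r,0}$ and $Q_{r,1}$ is the real part of $Q_r$, and the other is $i$ times its imaginary part. So both inherit these bounds. The last claim follows from the remark at the start of Appendix \ref{app:A}.
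\end{proof}

For the lower bounds, fix a smooth radial probability density $\varphi_0$ supported in $B_1$. Given $m$, put $\varphi(x)=(100m)^d\varphi_0(100mx)$. Since $\widehat\varphi(\xi)\ge\cos(\|\xi\|/(100m))$ for $\|\xi\|\le24\pi m$, we have
\begin{equation}\label{eq:phi}
\widehat\varphi(\xi)\ge1/2\qquad\text{for }\|\xi\|\le24\pi m.
\end{equation}
If $|f|\le1$, then $f*\varphi$ is Lipschitz with constant $\|\nabla\varphi\|_1\le Cm$. By duality, every compactly supported signed measure $\eta$ of mass zero satisfies
\begin{equation}\label{eq:bernstein}
\|\eta*\varphi\|_1\le Cm\|\eta\|_W.
\end{equation}

\begin{lemma}\label{lem:G}
Let $m\ge2$ be even. There are a smooth real function $h$ on $\R$ and a linear map $p\mapsto G_p$ from $\cH_m$ to the smooth real functions supported in $B_{1/8}$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item We have $\int G_p=0$ and $\pi_uG_p=p(u)h$ for all $u\in\Sp$.
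\item We have $|\widehat h|\le1$ on $\R$, $\widehat h\ge1/4$ on $[8\pi m,24\pi m]$, and $\|h\|_2\le C\sqrt m$.
\item We have $\|G_p\|_2^2\asymp\|G_p*\varphi\|_2^2\asymp m^d\int p^2\dd\sigma$ and $\|\nabla G_p\|_2^2\le Cm^{d+2}\int p^2\dd\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a binomial filter of the kind known from the construction of wavelets, see \cite{Dau}. Put
\begin{equation*}
P(y)=\sum_{l=m/2}^m\binom ml y^l(1-y)^{m-l},\qquad
\widehat h(r)=P\left(\sin^2\frac{r}{32m}\right)\widehat\varphi(re_1),
\end{equation*}
where $e_1$ is the first unit vector. As a binomial tail probability, $P$ takes values in $[0,1]$ on $[0,1]$, and $P\ge1/2$ on $[1/2,1]$. Together with \eqref{eq:phi} and the rapid decay of $\widehat{\varphi_0}$, this proves ii).

The first factor of $\widehat h$ is a real even trigonometric polynomial with frequencies in $[-1/16,1/16]$. Hence $h$ is real, even, smooth and supported in $[-1/8,1/8]$. Moreover, $\widehat h$ has a zero of order $m$ at the origin. So $F(z)=\widehat h(z)/z^m$ is an even entire function with $|F(z)|\le C_me^{|\operatorname{Im}z|/8}$, where $C_m$ may depend on $m$.

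Define the entire function $\Psi(\zeta)=F(\sqrt{\zeta^\top\zeta})$ on $\C^d$. If $z^2=\zeta^\top\zeta$, then
\begin{equation*}
2(\operatorname{Im}z)^2=|z^2|-\operatorname{Re}z^2\le2\|\operatorname{Im}\zeta\|^2.
\end{equation*}
By the Paley--Wiener--Schwartz theorem, see \cite{Hor}, Theorem 7.3.1, we have $\Psi=\widehat\psi$ for a distribution $\psi$ supported in $B_{1/8}$. On $\R^d$ the function $\Psi$ is real, even and rapidly decreasing. So $\psi$ is real and smooth. Put $G_p=(-1)^{m/2}p(\partial)\psi$. Then
\begin{equation*}
\widehat{G_p}(ru)=p(ru)F(r)=p(u)\widehat h(r),\qquad r\in\R,\ u\in\Sp,
\end{equation*}
which proves i). Part iii) follows from Plancherel's theorem in polar coordinates. For the upper bounds we use $|\widehat h(r)|\le|\widehat{\varphi_0}(re_1/(100m))|$. For the lower bounds we integrate over $8\pi m\le r\le24\pi m$ and use ii) and \eqref{eq:phi}.
\end{proof}

The $L^1$ norm of $G_p$ depends on $p$ in a way that we do not control. The next lemma avoids this difficulty by smoothing until the $L^1$ norm no longer drops by a large factor.

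\begin{lemma}\label{lem:g}
Let $m\ge2$ be even and let $p\in\cH_m$ be nonzero. There is a smooth real function $g$ supported in $B_{1/4}$ such that $\int g=0$, $\|g\|_1=1$,
\begin{equation*}
\|g\|_W\ge\frac cm\qquad\text{and}\qquad\|\pi_ug\|_2\le Cm^{3/2}\frac{|p(u)|}{\|p\|_{\Sp}},\quad u\in\Sp.
\end{equation*}
\end{lemma}

\begin{proof}
Assume that $\|p\|_{\Sp}=|p(v)|=1$ with $v\in\Sp$. Let $G^{(j)}$ be the result of convolving $G_p$ with $\varphi$ exactly $j$ times, and put $a_j=\|G^{(j)}\|_1$. Lemma \ref{lem:G} and \eqref{eq:phi} give
\begin{equation*}
a_0\le C\|G_p\|_2\le Cm^{d/2},\qquad a_j\ge|\widehat{G^{(j)}}(8\pi mv)|\ge2^{-j-2}.
\end{equation*}
For $J=\lceil\log_2m\rceil\ge1$ it follows that $a_0/a_J\le C2^{J(d/2+1)}\le C_0^J$, where $C_0$ depends only on $d$. Hence there is $j<J$ with $a_j\le C_0a_{j+1}$.

Put $g=G^{(j)}/a_j$. Since $j\le2^j<m$, its support lies in $B_{1/4}$. We have $\|g*\varphi\|_1\ge1/C_0$, and \eqref{eq:bernstein} gives the first inequality. Finally, $\pi_ug$ is the convolution of $p(u)h/a_j$ with a probability measure, and $1/a_j\le4m$. The second inequality now follows from $\|h\|_2\le C\sqrt m$.
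\end{proof}

Let $f_0$ be the constant value of the uniform density on $B_1$. Write $\Pb_\mu$ for the law of the whole sample in Section \ref{sec:minimax}, and $\TV$ for the total variation distance.

\begin{lemma}\label{lem:TV}
Let $\mu,\nu\in\cP$ have densities that are at least $f_0/2$ on $B_1$, and suppose that their difference $f$ is supported in $B_{5/8}$. Then
\begin{equation*}
\TV(\Pb_\mu,\Pb_\nu)^2\le Cn\int\|\pi_uf\|_2^2\dd\rho(u).
\end{equation*}
\end{lemma}

\begin{proof}
The densities of $\pi_u\mu$ and $\pi_u\nu$ agree outside $[-5/8,5/8]$ and are at least $c$ on this interval. Their Kullback--Leibler divergence is bounded by their $\chi^2$-divergence, and so by $C\|\pi_uf\|_2^2$. Integrate over $u$, add over the $n$ observations and apply Pinsker's inequality.
\end{proof}

\section{Proofs of main results}\label{app:C}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}

\begin{proof}
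We write $\Lambda_m=\Lambda_m(A)$ and use the trivial bound $W\le2$ on $\cP$ without comment.

\emph{Upper bound.} We first show that
\begin{equation}\label{eq:basic}
W(\mu,\nu)\le C\left(\frac1m+m^{d/2}\Lambda_m\Delta_A(\mu,\nu)\right)
\end{equation}
for all $\mu,\nu\in\cP$ and all $m\in\N$ with $\Lambda_m<\infty$. We may assume $m\ge8$. Put $T=m/e^2$, $\eta=\mu-\nu$ and $\Delta=\Delta_A(\mu,\nu)$. For $0\le r\le T$ consider $q_j(u)=\int Q_{r,j}(u^\top x)\dd\eta(x)$, $j=0,1$. By Lemma \ref{lem:taylor}, $Q_{r,j}$ is $2r$-Lipschitz on $[-1,1]$, so that $|q_j|\le2r\Delta$ on $A$. The same lemma and Lemma \ref{lem:mono} i) then give $|q_j|\le2r\Lambda_m\Delta$ on $\Sp$. Therefore
\begin{equation*}
|\widehat\eta(ru)|\le r(4\Lambda_m\Delta+2e^{-m}),\qquad u\in\Sp.
\end{equation*}
Hence $|\widehat\eta|_T\le Cm^{d/2}(\Lambda_m\Delta+e^{-m})$, and Lemma \ref{lem:smooth} proves \eqref{eq:basic}.

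For $\eps=0$, the claim follows by applying \eqref{eq:basic} to all $m<m_A(0)$. Now let $\eps>0$. We may assume $m_A(\eps)>k$. Put
\begin{equation*}
a=\frac2{d+2}\left(1-\frac1k\right),\qquad m=\left\lfloor\min\left\{\frac{m_A(\eps)-1}{k},\,\eps^{-a}\right\}\right\rfloor\ge1.
\end{equation*}
Since $km<m_A(\eps)$, we have $\Lambda_m^k\le\Lambda_{km}<1/\eps$. Consequently,
\begin{equation*}
m^{d/2}\Lambda_m\eps\le m^{-1}m^{(d+2)/2}\eps^{1-1/k}\le m^{-1}.
\end{equation*}
So \eqref{eq:basic} gives $\omega_A(\eps)\le C/m\le C(k/m_A(\eps)+\eps^a)$.

\emph{Lower bound.} Let $l\ge2$ be even, and let $p\in\cH_l$ attain the supremum defining $\Lambda_l$. Take $g$ from Lemma \ref{lem:g}, and let $\mu$ and $\nu$ have the densities $2g_+$ and $2g_-$. Then $\mu,\nu\in\cP$ and $W(\mu,\nu)=2\|g\|_W\ge c/l$. Moreover, $W(\pi_u\mu,\pi_u\nu)\le C\|\pi_ug\|_2$, since $\pi_ug$ is supported in $[-1/4,1/4]$. Hence there is $C_1=C_1(d)$ such that
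\begin{equation}\label{eq:lowerbasic}
\omega_A(\eps)\ge c/l\qquad\text{whenever}\quad C_1l^{3/2}/\Lambda_l\le\eps.
\end{equation}

Let $m=m_A(\eps)$, which we may assume to be finite. If $\eps=0$, then $\Lambda_{2m}=\infty$, and \eqref{eq:lowerbasic} applies with $l=2m$. Two point masses at distance $\eps$ show that $\omega_A(\eps)\ge\eps$. This settles the cases $\eps\ge1/2$ and $\eps\ge1/m$. In the remaining case $0<\eps<\min\{1/2,1/m\}$, fix an even integer $k_0=k_0(d)\ge4$ with $2^{k_0-3}\ge C_1k_0^{3/2}$. Then
\begin{equation*}
\eps\Lambda_{k_0m}\ge\eps\Lambda_m^{k_0}\ge\eps^{1-k_0}\ge2^{k_0-3}m^2\ge C_1(k_0m)^{3/2},
\end{equation*}
and \eqref{eq:lowerbasic} applies with $l=k_0m$.
\end{proof}

\noindent\textbf{Proof of Corollary \ref{cor:exact}.}

\begin{proof}
The case $\eps=0$ is contained in Theorem \ref{thm:main}. For $\eps>0$, Lemma \ref{lem:cheb} gives
\begin{equation*}
m_A(\eps)\le1+\frac{\log(2/\eps)}{\gamma(A)}\le1+\eps^{-1/(d+2)}\log(2/\eps)\le C\eps^{-3/(2(d+2))}.
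\end{equation*}
Now apply Theorem \ref{thm:main} with $k=4$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:log}.}

\begin{proof}
\begin{enumerate}[label=\roman*)]
\item By Lemma \ref{lem:mono} i), we have $\Lambda_m(A)\ge\Lambda_j(A)^{\lfloor m/j\rfloor}$ for $1\le j\le m$. Hence $\Lambda_m(A)^{1/m}\to\Lambda(A)$ as $m\to\infty$. It follows that $\log(1/\eps)/m_A(\eps)\to\log\Lambda(A)$ as $\eps\to0^+$, also when $\Lambda(A)\in\{1,\infty\}$. Theorem \ref{thm:main} with $k=2$ gives the claim.

\item By i), we have to show that $\Lambda(A)<\infty$ if and only if $E_A$ is not pluripolar. Let $q$ be a complex homogeneous polynomial of degree $m$. Then $\sup_{E_A}|q|=\|q\|_A$. Splitting $q$ into two real polynomials gives $\|q\|_{\Sp}\le2\Lambda_m(A)\|q\|_A$ whenever $\Lambda_m(A)<\infty$. For $z=x+iy$ with $\|z\|\le1$, the number $2^{-m}q(z)$ is a Fourier coefficient of $t\mapsto q(x\cos t+y\sin t)$. Thus $|q(z)|\le2^m\|q\|_{\Sp}$. So the condition in Theorem \ref{thm:siciak} holds for $E_A$ if $\Lambda(A)<\infty$, and the converse implication is obvious.

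For $d=2$, the set $E_A$ is pluripolar if and only if the image of $\overline A$ in the complex projective line is polar. The map from the unit circle to the projective line is locally bi-Lipschitz, which gives the last statement.\qedhere
\end{enumerate}
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:minimax}.}

\begin{proof}
We establish three bounds and then combine them.

\emph{Step 1: an estimator.} Put $L_m=\log(1+m)$ if $d=2$, and $L_m=1$ if $d\ge3$. We show that for all $m\in\N$
\begin{equation}\label{eq:upper}
R_n(\rho)\le\frac Cm\left(1+\sqrt{\frac{L_mm^d\tau_m}{n}}\right).
\end{equation}
We may assume that $m\ge8$ and $\tau_m<\infty$. Let $T=m/e^2$. For $0<r\le T$ and $u\in\Sp$ define
\begin{equation*}
\Phi_n(ru)=1+\frac1n\sum_{i=1}^n\sum_{j=0}^1K_{m-j}(u,U_i)\,Q_{r,j}(Y_i).
\end{equation*}
By Lemma \ref{lem:taylor}, the function $v\mapsto\int Q_{r,j}(v^\top x)\dd\mu(x)$ is reproduced by the kernel $K_{m-j}$. Therefore $\E\Phi_n(ru)=1+\int Q_r(u^\top x)\dd\mu(x)$, which differs from $\widehat\mu(ru)$ by at most $re^{-m}$. We have $\int K_{m-j}(u,v)^2\dd\rho(v)=K_{m-j}(u,u)\le K_m(u,u)$. So the variance of $\Phi_n(ru)$ is at most $C\min\{r,1\}^2K_m(u,u)/n$. Integration in polar coordinates yields
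\begin{equation*}
\E|\Phi_n-\widehat\mu|_T^2\le C\int_0^T\left(r^2e^{-2m}+\min\{r,1\}^2\frac{\tau_m}{n}\right)r^{d-3}\dd r\le\frac{C}{m^2}\left(1+\frac{L_mm^d\tau_m}{n}\right).
\end{equation*}
Fix a sequence that is dense in $(\cP,W)$. Let $\mu_n^*$ be its first member $\nu$ for which $|\Phi_n-\widehat\nu|_T$ is within $1/m$ of the infimum over the sequence. Since $|\widehat\mu(\xi)-\widehat\nu(\xi)|\le\|\xi\|W(\mu,\nu)$, this infimum is at most $|\Phi_n-\widehat\mu|_T$. Hence $|\widehat{\mu_n^*}-\widehat\mu|_T\le2|\Phi_n-\widehat\mu|_T+1/m$, and Lemma \ref{lem:smooth} proves \eqref{eq:upper}.

\emph{Step 2: two hypotheses.} We show that for even $m\ge2$
\begin{equation}\label{eq:twopoint}
R_n(\rho)\ge c/m\qquad\text{if}\quad\tau_m\ge nm^{d+2}.
\end{equation}
There is a nonzero $p\in\cH_m$ with $\int p^2\dd\rho\le Cm^{d-1}\tau_m^{-1}\|p\|_{\Sp}^2$. For $\tau_m=\infty$ this holds by definition. Otherwise take a member of the orthonormal basis with $\int p_j^2\dd\sigma\ge\tau_m/\dim\cH_m$. The function $g$ from Lemma \ref{lem:g} then satisfies
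\begin{equation*}
\int\|\pi_ug\|_2^2\dd\rho(u)\le Cm^{d+2}/\tau_m\le C/n.
\end{equation*}
For $0<\lambda\le1/2$, let $\mu_\pm$ have the densities $(1-\lambda)f_0+2\lambda g_\pm$ on $B_1$. By Lemma \ref{lem:TV}, we can choose $\lambda=\lambda(d)$ so that $\TV(\Pb_{\mu_+},\Pb_{\mu_-})\le1/2$. Since $W(\mu_+,\mu_-)=2\lambda\|g\|_W\ge c/m$, Le Cam's two-point bound, see \cite{Tsy}, Chapter 2, proves \eqref{eq:twopoint}.

\emph{Step 3: a Gaussian prior.} We show that for even $m\ge2$
\begin{equation}\label{eq:prior}
R_n(\rho)\ge\frac{c}{m\sqrt{\log(1+m)}}\qquad\text{if}\quad m^d\tau_m\ge n.
\end{equation}
By Step 2 we may assume $\tau_m<\infty$. Let $p_1,\ldots,p_D$ be a basis of $\cH_m$ that is orthonormal in $L^2(\rho)$. Put $G_j=G_{p_j}$ and $\alpha=(m^d\tau_m)^{-1/2}$, so that $n\alpha^2\le1$. Lemma \ref{lem:G} iii) gives
\begin{equation}\label{eq:norms}
\alpha^2\sum_j\|G_j\|_2^2\asymp\alpha^2\sum_j\|G_j*\varphi\|_2^2\asymp1,\qquad\alpha^2\sum_j\|\nabla G_j\|_2^2\le Cm^2.
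\end{equation}
For $w=(w_1,\ldots,w_D)$ in the Hilbert space $L^2(B_{1/2};\R^D)$ with norm $\|w\|$, put $g_w=\alpha\sum_jG_j*w_j$. By Lemma \ref{lem:G} i),
\begin{equation*}
\pi_ug_w=\alpha\,h*\pi_u\Big(\sum_jp_j(u)w_j\Big).
\end{equation*}
We have $|\widehat h|\le1$, and $\|\pi_uf\|_2\le C\|f\|_2$ for every $f$ supported in $B_1$. The orthonormality of the $p_j$ therefore yields
\begin{equation}\label{eq:operator}
\int\|\pi_ug_w\|_2^2\dd\rho(u)\le C\alpha^2\int\Big\|\sum_jp_j(u)w_j\Big\|_2^2\dd\rho(u)=C\alpha^2\|w\|^2\le\frac{C\|w\|^2}{n}.
\end{equation}

Let $\Gamma$ be defined like $g_w$, with independent Gaussian white noises on $B_{1/2}$ in place of the $w_j$. This is a centred Gaussian field. Its paths are smooth, are supported in $B_{5/8}$ and have integral zero. By \eqref{eq:norms}, we have $\E\Gamma(x)^2\le C$ and $\E(\Gamma(x)-\Gamma(y))^2\le Cm^2\|x-y\|^2$. Dudley's entropy bound, see \cite{LT}, Theorem 11.17, gives $\E\|\Gamma\|_\infty\le C\sqrt{\log(1+m)}$. So there is a number $\ell$ with
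\begin{equation*}
1\le\ell\le C\sqrt{\log(1+m)},\qquad\Pb(\|\Gamma\|_\infty>\ell)\le1/10.
\end{equation*}
Let $\mathcal F$ be the set of continuous functions $f$ supported in $B_{5/8}$ with $\int f=0$ and $\|f\|_\infty\le\ell$. Put $b=f_0/(2\ell)$. For $f\in\mathcal F$, let $\mu_f\in\cP$ have the density $f_0+bf$ on $B_1$, and write $\Pb_f=\Pb_{\mu_f}$. By Lemma \ref{lem:TV} and \eqref{eq:operator}, there is $s=s(d)\in(0,1/10]$ such that
\begin{equation}\label{eq:close}
\TV(\Pb_f,\Pb_{f+g_w})\le1/2\qquad\text{if }\|w\|\le s\text{ and }f,f+g_w\in\mathcal F.
\end{equation}
For such $w$, the Cameron--Martin formula and Pinsker's inequality show that the laws of $\Gamma$ and $\Gamma+g_w$ are at total variation distance at most $\|w\|/2\le1/20$.

Fix an estimator $\mu_n^*$ and a point $x\in B_{1/4}$. The vector $w^x=(\alpha(G_j*\varphi)(x-\cdot))_{j\le D}$ is supported in $B_{1/2}$, and $\|w^x\|\ge c$ by \eqref{eq:norms}. For $w=sw^x/\|w^x\|$ we obtain
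\begin{equation*}
(g_w*\varphi)(x)=s\|w^x\|\ge2\delta,
\end{equation*}
where $\delta>0$ depends only on $d$. Define
\begin{equation*}
e(f)=\Pb_f\Big(\big|((\mu_n^*-\mu_f)*\varphi)(x)\big|\ge b\delta\Big)\quad\text{for }f\in\mathcal F,\qquad e(f)=0\quad\text{otherwise}.
\end{equation*}
Suppose that $f$ and $f+g_w$ lie in $\mathcal F$. The numbers $(\mu_f*\varphi)(x)$ and $(\mu_{f+g_w}*\varphi)(x)$ differ by at least $2b\delta$, so \eqref{eq:close} implies $e(f)+e(f+g_w)\ge1/2$. Both $\Gamma$ and $\Gamma+g_w$ lie in $\mathcal F$ with probability at least $1-2/10-1/20=3/4$. Consequently,
\begin{equation*}
\frac38\le\E\,e(\Gamma)+\E\,e(\Gamma+g_w)\le2\,\E\,e(\Gamma)+\frac1{20},
\end{equation*}
and $\E\,e(\Gamma)\ge1/8$.

Now draw $\Gamma$ and, if $\Gamma\in\mathcal F$, draw the sample from $\Pb_\Gamma$. We have shown that
\begin{equation*}
\E\Big[\mathbf 1_{\{\Gamma\in\mathcal F\}}\big|((\mu_n^*-\mu_\Gamma)*\varphi)(x)\big|\Big]\ge\frac{b\delta}{8},\qquad x\in B_{1/4}.
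\end{equation*}
Integration over $x$ and \eqref{eq:bernstein} give $\E[\mathbf 1_{\{\Gamma\in\mathcal F\}}W(\mu_n^*,\mu_\Gamma)]\ge cb/m\ge c/(m\ell)$. The left-hand side is at most the maximal risk of $\mu_n^*$, which proves \eqref{eq:prior}.

\emph{Step 4: conclusion.} The upper bounds in i) are trivial for $M=1$. Otherwise they follow from \eqref{eq:upper} with $m=M-1$, for which $m^d\tau_m<n$. The lower bound in i) follows from \eqref{eq:prior} with the least even $m\ge M$, because $\tau_m$ is nondecreasing.

For the upper bound in ii), we may assume $m=M_\rho(\sqrt n)-1\ge1$. Then $m^d\tau_m<\sqrt n$ and $L_m\le m\le\sqrt n$, so \eqref{eq:upper} gives $R_n(\rho)\le C/m$. For the lower bound put $M'=M_\rho(n^{2d+3})$. If $M'\ge n$, we use i) and $M\le\lceil n^{1/d}\rceil$ to obtain $R_n(\rho)\ge c/n\ge c/M'$. If $M'<n$, the least even $m\ge M'$ satisfies $m\le n$. Hence $\tau_m\ge n^{2d+3}/m^d\ge nm^{d+2}$, and \eqref{eq:twopoint} applies.
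\end{proof}

\noindent\textbf{Proof of Corollary \ref{cor:minimax}.}

\begin{proof}
The function $M_\rho$ is nondecreasing. Under the assumption of i), both $M_\rho(n^{2d+3})$ and $M_\rho(\sqrt n)$ are comparable to $M_\rho(n)$, so Theorem \ref{thm:minimax} ii) gives the claim. By the same theorem, the three statements on $R_n(\rho)$ in ii) are equivalent, in this order, to
\begin{equation*}
M_\rho(n)\to\infty,\qquad\liminf_{n\to\infty}\frac{M_\rho(n)}{\log n}>0,\qquad\liminf_{n\to\infty}\frac{\log M_\rho(n)}{\log n}>0.
\end{equation*}
Since $M_\rho(n)>m$ if and only if $m^d\tau_m<n$, these are the stated conditions on $\tau_m$.
\end{proof}

\end{document}
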